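\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mark}{\mathsf{Mark}}

\title{Hitting Subgraphs in Subexponential Time with One Marking Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set $\cF$ of graphs. \textsc{Weighted $\cF$-Hitting} asks for a
cheapest set of at most $k$ vertices that meets every copy of a member of $\cF$
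in a given graph with $n$ vertices and $m$ edges. Lokshtanov, Panolan, Saurabh,
Xue and Zehavi proved that the problem can be solved in $2^{O(k^c)}\cdot n+O(m)$
time, for some $c<1$, on every graph class whose balanced separators are strongly
sublinear in the number of vertices and polynomial in the clique number.

We give a short proof of this theorem in its full generality. It rests on one
elementary lemma about marking vertices in a depth-first search tree of bounded
depth. The lemma gives a linear-time kernel, reduces the kernel to
subexponentially many graphs with $k^{1+o(1)}$-type size bounds (more precisely,
$k^{1+\varepsilon}$ vertices for any fixed $\varepsilon>0$), and bounds the
tables of a dynamic program on those graphs. On classes of polynomial expansion,
the same proof also handles forbidden induced subgraphs.
\end{abstract}

\section{Introduction}

Many vertex-deletion problems ask to destroy all copies of finitely many fixed
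patterns. \textsc{Vertex Cover}, \textsc{Triangle Hitting} and deletion to
bounded degree are examples. Call $S\subseteq V(G)$ an \emph{$\cF$-hitting set}
of $G$ if no member of $\cF$ is a subgraph of $G-S$. For a fixed finite set
$\cF$ of graphs, we consider the following problem.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Weighted $\cF$-Hitting}\hfill\textbf{Parameter:} $k$\\[2pt]
\textbf{Input:} A graph $G$ with $n$ vertices and $m$ edges, weights
$w:V(G)\to\mathbb{R}_{\ge0}$, and an integer $k\geq 1$.\\[2pt]
\textbf{Goal:} Among the $\cF$-hitting sets of $G$ of size at most $k$, find one
of least weight, or report that there is none.
\end{tcolorbox}

Branching on a copy of a pattern solves the problem in $2^{O(k)}n^{O(1)}$ time.
Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ} lowered the exponent
to $k^c$, with $c<1$, on a wide range of graph classes. These include all
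classes of polynomial expansion, and the intersection graphs of fat objects and
of pseudo-disks. This paper gives a much shorter proof of their theorem.

\paragraph{Difficulty of the problem.}
The usual route is to shrink the graph to about $k$ vertices and then run a
dynamic program along small separators. Both halves run into trouble. The
sunflower kernel leaves a number of vertices that is polynomial in $k$, with a
degree that grows with the patterns. Moreover, copies can cross a separator of
size $t$ in many ways, and on general graphs of treewidth $t$ the known
algorithm has an exponent that is polynomial in $t$, again with a degree that
depends on the patterns~\cite{CMPP}. The proof in~\cite{LPSXZ} avoids this route.
It branches on the cores of structured sunflowers, and uses two long charging
arguments with weak coloring numbers. One bounds the size of the branching tree,
and the other bounds the treewidth of the set systems at its leaves. We show
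that the usual route can be followed after all.

\paragraph{Other related work.}
Berthe et al.~\cite{BBGR} treated the case where the pattern is a clique, and
Dvo\v{r}\'ak et al.~\cite{DLPSXZ} studied approximation. Munaro~\cite{Munaro}
gave several equivalent descriptions of the graph classes considered here.
Kundu et al.~\cite{KPSXZ} derive $2^{o(k)}n^{O(1)}$-time algorithms for
\textsc{$d$-Hitting Set} from the recently announced subexponential algorithms
for satisfiability. Their bounds save only a polylogarithmic factor in the
exponent, so they do not imply the theorem below. We know of no earlier proof of
that theorem other than the one in~\cite{LPSXZ}.

\subsection{Our result}

Let $\omega(H)$ denote the clique number of $H$. A \emph{balanced separator} of
$H$ is a set $Z\subseteq V(H)$ such that each component of $H-Z$ has at most
$|V(H)|/2$ vertices. As in~\cite{LPSXZ}, the class $\cG(\eta,\mu,\rho)$ consists
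of the graphs in which each induced subgraph $H$ has a balanced separator of
size at most $\eta\,\omega(H)^\mu|V(H)|^\rho$.

\begin{theorem}\label{thm-main}
For all $\eta,\mu\ge0$ and $0\le\rho<1$ and every finite set $\cF$ of graphs,
there is a constant $c<1$ such that \textsc{Weighted $\cF$-Hitting} on
$\cG(\eta,\mu,\rho)$ has a deterministic algorithm with running time
\[
  2^{O(k^c)}+k^{O(1)}\cdot n+O(m)\;\le\;2^{O(k^c)}\cdot n+O(m).
\]
\end{theorem}

This is Theorem~1.1 of~\cite{LPSXZ}. We use no result of that paper. The only
non-elementary tool is the linear-time computation of low treedepth colorings on
one fixed sparse class (Theorem~\ref{thm-ltd}). In particular, we need no
sunflower lemma, weak coloring numbers or first-order model checking, and
disconnected patterns need no separate treatment.

The proof also covers \textsc{Weighted Induced $\cF$-Hitting}, where only
induced copies must be hit, provided that $\mu=0$. This answers the question
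asked in the conclusion of~\cite{LPSXZ} for classes of polynomial expansion,
since every such class lies in some $\cG(\eta,0,\rho)$ with $\rho<1$~\cite{DN}.

\begin{corollary}\label{cor-induced}
For $\mu=0$, Theorem~\ref{thm-main} also holds for
\textsc{Weighted Induced $\cF$-Hitting}.
\end{corollary}

\subsection{Our framework and building blocks}

From now on $\eta,\mu,\rho$ and $\cF$ are fixed, and all hidden constants depend
only on them. Increasing $\eta$ or $\rho$ enlarges the class, so we assume
$\eta\ge1$ and $0<\rho<1$. We write $\cG=\cG(\eta,\mu,\rho)$ and
$\gamma=\max_{F\in\cF}|V(F)|$. The algorithm has three steps. The first reduces
the number of vertices to a polynomial in $k$.

\begin{restatable}{theorem}{thmkernel}\label{thm-kernel}
Given $G\in\cG$ and $k\ge1$, in $k^{O(1)}n+O(m)$ time one can either conclude
that $G$ has no $\cF$-hitting set of size at most $k$, or find a set
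$W\subseteq V(G)$ of size $k^{O(1)}$ such that every $\cF$-hitting set of $G[W]$
of size at most $k$ is an $\cF$-hitting set of $G$.
\end{restatable}

The second step branches into instances of nearly linear size. Below, $X$ is
deleted outright, $W$ is the part of the graph that is kept, and $D$ is the set
of vertices that may still be deleted. Eventually $\tau$ will be a small power
of $k$.

\begin{restatable}{theorem}{thmbranch}\label{thm-branch}
Given $G\in\cG$ and integers $k\ge1$ and $\tau\ge2\gamma$, in $n^{O(\tau+k/\tau)}$
time one can list triples $(X,D,W)$ of vertex sets, with
$D\subseteq W\subseteq V(G)\setminus X$, such that the following hold.
\begin{enumerate}[(i)]
\item Every triple has $|X|\le k$, $|W|\le\tau^{O(1)}k$ and $\omega(G[W])\le2\tau$.
\item For every triple and every $\cF$-hitting set $S'\subseteq D$ of $G[W]$,
the set $X\cup S'$ is an $\cF$-hitting set of $G$.
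\item For every $\cF$-hitting set $S$ of $G$ with $|S|\le k$, there is a triple
such that $X\subseteq S$ and $S\cap D$ is an $\cF$-hitting set of $G[W]$.
\end{enumerate}
\end{restatable}

The third step solves each of these instances in time subexponential in its
number of vertices.

\begin{restatable}{theorem}{thmdp}\label{thm-dp}
Given a weighted graph $G\in\cG$, a set $D\subseteq V(G)$, and integers $k\ge0$
and $\tau\ge\max\{2,\omega(G)\}$, in $n^{\tau^{O(1)}n^\rho}$ time one can find a
least-weight $\cF$-hitting set $S\subseteq D$ with $|S|\le k$, or conclude that
there is none.
\end{restatable}

\paragraph{Sources of the ideas.}
The plan of a kernel, then branching, then dynamic programming is that
of~\cite{LPSXZ}. So are the statement of Theorem~\ref{thm-kernel} and its initial
degeneracy test. Branching on large cliques is standard~\cite{BBGR,LPSXZ}.
Reducing subgraph problems to bounded treedepth is due to Ne\v{s}et\v{r}il and
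Ossona de Mendez~\cite{NO}. Keeping a few siblings of each type in a shallow tree
is a known technique, see Gajarsk\'y and Hlin\v{e}n\'y~\cite{GH}, and keeping more
alternatives than a solution can destroy is the idea behind representative
sets~\cite{Monien}. Theorem~\ref{thm-branch} is in the spirit of the
sparsification lemma~\cite{IPZ} and its parameterized forms~\cite{KPSXZ}. The
fact that few vertices lie above many solution vertices also appears
in~\cite{LPSXZ}, where it bounds the number of negative branches. What we add is
a marking rule whose quotas are read off a small sample of the solution, and the
observation that this one rule proves all three theorems.

\paragraph{Organization.}
Section~\ref{sec-overview} outlines the argument and Section~\ref{sec-pre}
collects the tools. Section~\ref{sec-kernel} proves the marking lemma and
Theorem~\ref{thm-kernel}. Section~\ref{sec-branch} proves
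Theorem~\ref{thm-branch}. Section~\ref{sec-alg} proves Theorem~\ref{thm-dp} and
puts the pieces together, and Section~\ref{sec-conc} lists open problems.

\section{Overview of our techniques}\label{sec-overview}

A graph in $\cG$ with clique number at most $\tau$ can be covered by
$\tau^{O(1)}$ induced subgraphs, each with a depth-first search forest of
constant depth, so that any $\gamma$ vertices lie together in one of them. In
such a forest, sibling subtrees are attached to the rest of the subgraph only
through their common ancestors. The part of a copy inside one subtree can
therefore be exchanged for a similar part inside a sibling, and there are only
constantly many kinds of parts. If a set $S$ has at most $b$ vertices below a
node $v$, it is enough to keep $b+\gamma$ children of $v$ for each kind.

Taking $b=k$ at every node gives the polynomial kernel. This is wasteful, since
$S$ cannot have $k$ vertices below every node. To do better, we guess the set
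$B$ of every $\delta$-th vertex of $S$ in depth-first order. Subtrees are
intervals of this order, so $B$ determines the number of vertices of $S$ below
every node up to an error of $\delta$. With the resulting quotas, only
$\delta^{O(1)}k$ vertices of the forest are kept.

Finally, take $B$ to be the boundary of a vertex set $Y$. The same marking then
finds a set, not much larger than $B$, that represents everything a partial
solution leaves alive in $Y$. This bounds the number of states of the dynamic
program.

\section{Preliminaries}\label{sec-pre}

\paragraph{Basic notation.}
To avoid trivial cases, we assume that $\cF$ and its members are nonempty, and
we read $n$ as $\max\{n,2\}$ in running times. Weights are added and compared in
unit time. The class $\cG$ is closed under induced subgraphs.

An \emph{obstruction} is a set $P$ of at most $\gamma$ vertices such that $G[P]$
has a member of $\cF$ as a subgraph. The $\cF$-hitting sets are exactly the sets
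that meet all obstructions. Whether $P$ is an obstruction depends only on the
isomorphism class of $G[P]$, and every clique on $\gamma$ vertices is an
obstruction.

\paragraph{Low treedepth colorings.}
We use the following published result, for the single value $p=\gamma$ and a
single class.

\begin{theorem}[\cite{DN,NO}]\label{thm-ltd}
Fix an integer $p\ge1$ and a subgraph-closed class $\mathcal{C}$ in which every
graph on $x$ vertices has a balanced separator of size $O(x^\rho)$. There is a
linear-time algorithm that colors the vertices of a given graph in $\mathcal{C}$
with $O(1)$ colors, so that any $p$ or fewer color classes induce a subgraph
with no path on $2^p$ vertices.
\end{theorem}

Indeed, such a class has bounded expansion by Dvo\v{r}\'ak and Norin~\cite{DN}.
On a class of bounded expansion, the linear-time algorithm of Ne\v{s}et\v{r}il
and Ossona de Mendez~\cite{NO} (see also~\cite[Chapter~17]{Sparsity}) uses $O(1)$
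colors and makes any $p$ of them induce treedepth at most $p$. A path on $2^p$
vertices has treedepth $p+1$.

\paragraph{Degeneracy.}
The next lemma is a classical argument going back to Lipton, Rose and
Tarjan~\cite{LRT}. We include it to show the dependence on the clique number.

\begin{lemma}\label{lem-degen}
Every $G\in\cG$ with $\omega(G)\le\tau$ is $O(\tau^{\mu/(1-\rho)})$-degenerate.
\end{lemma}
\begin{proof}
Put $a=\eta\tau^\mu$ and $x_0=(12a)^{1/(1-\rho)}$. It suffices to show that every
induced subgraph $H$ has density $|E(H)|/|V(H)|=O(x_0)$. If $H$ has $x\le x_0$
vertices, its density is at most $x_0$. Otherwise, take a balanced separator $Z$
with $|Z|\le ax^\rho\le x/12$. Split the components of $H-Z$ into two groups of
at most $2x/3$ vertices each, and add $Z$ to both. This gives two induced
subgraphs that together contain all edges of $H$. Each has at most $3x/4$
vertices, and their orders sum to at most $x(1+ax^{\rho-1})$. So the density of
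$H$ is at most $1+ax^{\rho-1}$ times the density of the denser one.

Pass to the denser one, and repeat until at most $x_0$ vertices remain. The terms
$ax^{\rho-1}$ that arise are at most $1/12$ and grow by a factor of at least
$(4/3)^{1-\rho}$ per step. Hence the product of the factors $1+ax^{\rho-1}$ is
$O(1)$.
\end{proof}

\paragraph{Covers.}
Put $h=2^\gamma$. A \emph{shallow tree} in $G$ is a rooted tree of depth at most
$h$, obtained from a depth-first search forest of an induced subgraph of $G$ by
adding a dummy root, at depth $0$, above the roots of the forest. For a node $v$,
let $V_v$ be the set of vertices of $G$ in the subtree rooted at $v$. We use one
property of depth-first search: if two vertices of the tree are adjacent in $G$,
then one is an ancestor of the other.

\begin{definition}
A \emph{cover} of $G$ of size $q$ is a list of $q$ shallow trees in $G$ such that
every set of at most $\gamma$ vertices of $G$ is contained in one of them.
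\end{definition}

\begin{lemma}\label{lem-cover}
Given $G\in\cG$ and $\tau\ge2$, in $\tau^{O(1)}n+O(m)$ time one can either
conclude that $\omega(G)>\tau$, or find a cover of $G$ of size $\tau^{O(1)}$. In
the second case $m\le\tau^{O(1)}n$.
\end{lemma}
\begin{proof}
Compute the degeneracy of $G$ in $O(n+m)$ time by repeatedly removing a vertex of
minimum degree~\cite{MB}. If it exceeds the bound of Lemma~\ref{lem-degen}, then
$\omega(G)>\tau$. Otherwise $m\le\tau^{O(1)}n$, and the greedy algorithm colors
$G$ properly with $\tau^{O(1)}$ colors.

Any $\gamma$ or fewer of these colors induce a graph with clique number at most
$\gamma$. All subgraphs of such a graph have balanced separators of size at most
$\eta\gamma^\mu x^\rho$, where $x$ is their order, and this bound does not depend
on $\tau$. Recolor each of these $\tau^{O(1)}$ graphs by Theorem~\ref{thm-ltd}
with $p=\gamma$. For every set of at most $\gamma$ new colors, run a depth-first
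search on the subgraph they induce. That subgraph has no path on $h$ vertices, so
we obtain a shallow tree. A set of at most $\gamma$ vertices sees at most
$\gamma$ colors in both rounds, so these trees form a cover.
\end{proof}

\section{Marking and a linear-time kernel}\label{sec-kernel}

\subsection{The marking lemma}

Throughout this subsection, $G$ comes with a fixed cover of size $q$.

\begin{definition}
Let $B\subseteq V(G)$ and let $\delta\ge1$ be an integer. A set $S\subseteq V(G)$
is \emph{$(B,\delta)$-light} if every node $v$ of every tree in the cover
satisfies
\[
  |S\cap V_v|\le\delta\,(|B\cap V_v|+1).
\]
\end{definition}

Clearly $S$ is $(B,\delta)$-light if $|S|\le\delta$ or $S\subseteq B$, and
subsets of light sets are light.

\begin{observation}\label{obs-sample}
For every $\delta\geq 1$, every set $S\subseteq V(G)$ is $(B,\delta)$-light for
some $B\subseteq S$ with $|B|\le q|S|/\delta$.
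\end{observation}
\begin{proof}
For each tree, list the vertices of $S$ that it contains in preorder, and put
every $\delta$-th of them into $B$. For a node $v$, the set $S\cap V_v$ is
consecutive in this list. So at least $\lfloor|S\cap V_v|/\delta\rfloor$ of its
vertices belong to $B$.
\end{proof}

\begin{lemma}[marking lemma]\label{lem-mark}
Given $B\subseteq V(G)$ and an integer $\delta\ge1$, in $O(q(n+m))$ time one can
compute a set $W=\Mark(B,\delta)$, with $B\subseteq W\subseteq V(G)$ and
$|W|=O(q\delta^h(|B|+1))$, that has the following property. For every
$(B,\delta)$-light set $S$ and every $P\subseteq V(G)\setminus S$ with
$|P|\le\gamma$, there are a set $P'\subseteq W\setminus S$ and an isomorphism
from $G[P]$ to $G[P']$ that fixes every vertex of $P\cap B$.
\end{lemma}
\begin{proof}
We mark nodes in each tree separately, and let $W$ be the set of vertices of $G$
that are marked in at least one tree.

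\smallskip\noindent\emph{The rule.}
Let $u$ be a node other than the root, and let $R\subseteq V_u$ have at most
$\gamma$ vertices. Label each vertex of $G[R]$ with the set of depths of those
proper ancestors of $u$ to which it is adjacent in $G$. The isomorphism class of
this labeled graph is the \emph{type of $R$ at $u$}, and we say that $u$
\emph{offers} this type. There are $O(1)$ types.

Mark the root and proceed downwards. For each marked node $v$,
\begin{itemize}
\item mark every child $u$ of $v$ with $V_u\cap B\neq\emptyset$, and
\item for each type, mark $\ell(v)=\delta(|B\cap V_v|+1)+\gamma$ children of $v$
that offer it, or all such children if there are fewer.
\end{itemize}
All ancestors of a marked node are marked, and the first item gives
$B\subseteq W$.

\smallskip\noindent\emph{Size.}
Let $m_j$ be the number of marked nodes at depth $j$ in one tree. The sets $V_v$
at a given depth are disjoint. Hence $m_0=1$ and
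$m_{j+1}\le|B|+O(\delta|B|+(\delta+\gamma)m_j)$. It follows that
$m_j=O(\delta^j(|B|+1))$ for all $j\le h$.

\smallskip\noindent\emph{Exchange.}
Fix a tree that contains $P$. The \emph{score} of a vertex of this tree is the
number of its marked ancestors, itself included. Consider the vertex sets $P'$ of
the tree that avoid $S$ and admit an isomorphism $G[P]\to G[P']$ fixing $P\cap B$
pointwise. The set $P$ is one of them. Choose one with the largest total score.
We claim that all its vertices are marked.

Suppose not. Then $P'$ meets $V_u$ for some unmarked node $u$ whose parent $v$ is
marked. Since $u$ is unmarked, $V_u\cap B=\emptyset$, and $\ell(v)$ marked
children of $v$ offer the type of $P'\cap V_u$ at $u$. The subtrees of at most
$|S\cap V_v|\le\ell(v)-\gamma$ of these children meet $S$, and the subtrees of at
most $\gamma-1$ of them meet $P'$. So for one of them, say $u'$, the set $V_{u'}$
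avoids both $S$ and $P'$.

Replace $P'\cap V_u$ by a subset of $V_{u'}$ of the same type. Within the tree,
any edge of $G$ that leaves $V_u$ or $V_{u'}$ ends at a common proper ancestor of
$u$ and $u'$, and the labels record these edges. So the replacement is an
isomorphism of induced subgraphs. It moves no vertex of $B$, and the new set
avoids $S$. As $u'$ is marked and $u$ is not, the total score increases, a
contradiction.

\smallskip\noindent\emph{Time.}
The types offered by a node $u$ are found from those offered by its children.
Scan the children, maintaining the constant-size set of labeled graphs on at most
$\gamma$ vertices that are disjoint unions of at most one offered type per child.
Then optionally add $u$, joined to the vertices whose label contains the depth of
$u$, and erase that depth from all labels. This takes constant time per child,
once the label of $u$ has been read from its adjacency list. The marking itself
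takes one more pass over the tree.
\end{proof}

\begin{corollary}\label{cor-hit}
If a $(B,\delta)$-light set $S$ meets every obstruction contained in
$\Mark(B,\delta)$, then $S$ is an $\cF$-hitting set of $G$.
\end{corollary}
\begin{proof}
If an obstruction $P$ avoided $S$, Lemma~\ref{lem-mark} would give an obstruction
$P'\subseteq\Mark(B,\delta)\setminus S$.
\end{proof}

\subsection{The kernel}

\thmkernel*
\begin{proof}
Apply Lemma~\ref{lem-cover} with $\tau=k+\gamma$. If $\omega(G)>k+\gamma$, then a
clique on $\gamma$ vertices survives any $k$ deletions, and there is no solution.
Otherwise we have a cover of size $k^{O(1)}$, and $m\le k^{O(1)}n$. Return
$W=\Mark(\emptyset,k)$. Every set of at most $k$ vertices is
$(\emptyset,k)$-light, so Corollary~\ref{cor-hit} applies.
\end{proof}

\section{Branching to nearly linear size}\label{sec-branch}

\thmbranch*
\begin{proof}
We first remove the large cliques and then mark twice.

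\smallskip\noindent\emph{Choice of $X$.}
Find by brute force a maximal family of disjoint cliques on $\tau$ vertices, and
let $K$ be its union. Try every set $U\subseteq K$ with $|U|\le2\gamma k/\tau$
that contains no clique on $\gamma$ vertices. Put $X=K\setminus U$, and discard
this choice if $|X|>k$. The graph $G'=G-X$ satisfies
\[
  \omega(G')\le\omega(G-K)+\omega(G[U])<\tau+\gamma\le2\tau .
\]

\smallskip\noindent\emph{Choice of $D$ and $W$.}
By Lemma~\ref{lem-cover}, compute a cover of $G'$ of size $q=\tau^{O(1)}$, and put
$\delta=q\tau$. For every $B\subseteq V(G')$ with $|B|\le k/\tau$, compute in $G'$
the sets
\[
  D=\Mark(B,\delta)\qquad\text{and}\qquad W=\Mark(D,1),
\]
and output $(X,D,W)$. All of this takes $n^{O(\tau+k/\tau)}$ time.

\smallskip\noindent\emph{Proof of (i).}
Lemma~\ref{lem-mark} gives $D\subseteq W$, $|D|\le\tau^{O(1)}k$ and
$|W|=O(q(|D|+1))\le\tau^{O(1)}k$. The other two bounds were noted above.

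\smallskip\noindent\emph{Proof of (ii).}
Every $S'\subseteq D$ is $(D,1)$-light. If it is an $\cF$-hitting set of $G[W]$,
then by Corollary~\ref{cor-hit} it is one of $G'=G-X$.

\smallskip\noindent\emph{Proof of (iii).}
Each clique of the family has fewer than $\gamma$ vertices outside $S$, and hence
more than $\tau/2$ vertices in $S$. So the family has at most $2k/\tau$ cliques,
and $U=K\setminus S$ has at most $2\gamma k/\tau$ vertices. This set contains no
clique on $\gamma$ vertices, so it is tried, and it gives $X=K\cap S$.

By Observation~\ref{obs-sample}, the set $S\setminus X$ is $(B,\delta)$-light in
$G'$ for some $B$ with $|B|\le qk/\delta=k/\tau$. Consider the triple produced by
this $B$. The subset $S\cap D$ of $S\setminus X$ is also $(B,\delta)$-light, and it
meets every obstruction contained in $D$. By Corollary~\ref{cor-hit}, it is an
$\cF$-hitting set of $G'$, and hence of $G[W]$.
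\end{proof}

\section{Subgraph hitting algorithms}\label{sec-alg}

\subsection{Dynamic programming}

The \emph{boundary} $\partial Y$ of a set $Y\subseteq V(G)$ consists of the
vertices of $Y$ that have a neighbor outside $Y$. The \emph{residue} of a partial
solution $S\subseteq Y$ is the family
\[
  \cR_Y(S)=\{P\setminus Y: P\text{ is an obstruction and }P\cap S=\emptyset\}.
\]
It can be computed in $n^{O(1)}$ time, and it describes what remains to be done:
for $S'\subseteq V(G)\setminus Y$, the set $S\cup S'$ is an $\cF$-hitting set if
and only if $S'$ meets every member of $\cR_Y(S)$.

\begin{lemma}\label{lem-residues}
Let $G\in\cG$, $\tau\ge\max\{2,\omega(G)\}$ and $Y\subseteq V(G)$. The subsets of
$Y$ have at most $n^{\tau^{O(1)}(|\partial Y|+1)}$ distinct residues.
\end{lemma}
\begin{proof}
Let $S\subseteq Y$ and $B=\partial Y\setminus S$. Take a cover of $G[Y\setminus S]$
from Lemma~\ref{lem-cover}, and let $Q=\Mark(B,1)$ in this graph. Then
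$|Q|\le\tau^{O(1)}(|\partial Y|+1)$. It suffices to show that $Q$ determines the
residue of $S$, and we claim that
\[
  \cR_Y(S)=\{P\setminus Y: P\text{ is an obstruction and }P\cap Y\subseteq Q\}.
\]
The inclusion $\supseteq$ holds because $Q\cap S=\emptyset$. Conversely, let $P$
be an obstruction that avoids $S$. Apply Lemma~\ref{lem-mark} to the set $P\cap Y$
and the $(B,1)$-light set $B\setminus P$. We get an isomorphism $\varphi$ from
$G[P\cap Y]$ to $G[P']$ that fixes $P\cap B$ pointwise, where $P'\subseteq Q$ and
$P'\cap B=P\cap B$. A vertex that $\varphi$ moves lies outside $\partial Y$, and so
does its image, so neither has a neighbor outside $Y$. Hence $\varphi$, extended by
the identity on $P\setminus Y$, is an isomorphism from $G[P]$ to
$G[P'\cup(P\setminus Y)]$. Thus $P'\cup(P\setminus Y)$ is an obstruction, and it
shows that $P\setminus Y$ belongs to the right-hand side.
\end{proof}

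\thmdp*
\begin{proof}
We order the vertices by the standard separator recursion. Find a smallest
balanced separator $Z$ by brute force. List $Z$ first, and then list the
components of $G-Z$ one after another, each ordered recursively. This takes
$n^{O(\tau^\mu n^\rho)}$ time. Let $v_1,\dots,v_n$ be the resulting order, and put
$Y_i=\{v_1,\dots,v_i\}$. At each level of the recursion, at most one component is
partly inside $Y_i$. So $\partial Y_i$ is contained in a union of at most one
separator per level, and
\[
  |\partial Y_i|\le\sum_{j\ge0}\eta\tau^\mu(n/2^j)^\rho=O(\tau^\mu n^\rho).
\]

We compute families $\cS_i$ of subsets of $D\cap Y_i$, starting from
$\cS_0=\{\emptyset\}$. To obtain $\cS_i$, take all $S\in\cS_{i-1}$ and, if
$v_i\in D$, also all the sets $S\cup\{v_i\}$. Group these sets by the pair
$(|S|,\cR_{Y_i}(S))$, and keep one set of least weight from each group. By
Lemma~\ref{lem-residues}, $|\cS_i|\le n^{\tau^{O(1)}n^\rho}$, which gives the
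running time.

Sets in the same group have the same completions outside $Y_i$. By induction, if
a solution exists, then each $\cS_i$ contains the intersection of $Y_i$ with some
optimal solution. So we return a least-weight $\cF$-hitting set of size at most
$k$ in $\cS_n$, if there is one.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-kernel}, and stop if it finds that there is no solution.
Every solution for the kernel is a solution for $G$, and every solution for $G$
restricts to a solution for the kernel of no larger weight. So we may replace $G$
by the kernel and assume $n\le k^{O(1)}$. We may also assume $k\ge2$, as otherwise
the kernel has constant size.

Apply Theorem~\ref{thm-branch} with a value $\tau$ chosen below. For each triple
$(X,D,W)$, run Theorem~\ref{thm-dp} on $G[W]$ and $D$, with budget $k-|X|$ and
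clique bound $2\tau$. If it returns a set $S'$, record $X\cup S'$. Output a
recorded set of least weight, or report that there is no solution if nothing was
recorded. By (ii), every recorded set is a solution. If $S$ is an optimal
solution, then for the triple given by (iii) the set $S\cap D$ is feasible, so the
set recorded for that triple weighs at most $w(X)+w(S\cap D)\le w(S)$.

By (i), there is a constant $A\ge1$, independent of $\tau$, such that the time
spent after the kernel is
\[
  2^{O\left((\tau+k/\tau+\tau^Ak^\rho)\log k\right)}
  \qquad\text{whenever }\tau=O(k).
\]
Take $\varepsilon=(1-\rho)/(A+1)$ and $\tau=2\gamma\lceil k^\varepsilon\rceil$.
Each of $\tau$, $k/\tau$ and $\tau^Ak^\rho$ is then $O(k^{1-\varepsilon})$, and the
theorem holds with $c=1-\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-induced}]
Redefine an obstruction as a set $P$ such that $G[P]$ is isomorphic to a member of
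$\cF$. This still depends only on the isomorphism class of $G[P]$. The only other
fact we used is that cliques on $\gamma$ vertices are obstructions, and it served
only to bound the clique number in Theorems~\ref{thm-kernel} and~\ref{thm-branch}.
When $\mu=0$, a clique on $x$ vertices satisfies $x/2\le\eta x^\rho$, so
$\omega(G)$ is at most a constant $\omega_0\ge2$. Use $\tau=\omega_0$ in the proof
of Theorem~\ref{thm-kernel}. In Theorem~\ref{thm-branch}, take $\tau\ge\omega_0$
and $X=\emptyset$. The rest is unchanged.
\end{proof}

\section{Conclusion and open problems}\label{sec-conc}

One exchange argument in shallow trees, together with a sample of the solution, is
enough to solve \textsc{Weighted $\cF$-Hitting} in subexponential parameterized
time and linear time in the graph. The proof bypasses the reduction
of~\cite{LPSXZ} to set systems of sublinear treewidth, and does not reprove that
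intermediate result.

We have not tried to optimize $c$, and our value approaches $1$ quickly as the
patterns grow. Can $c$ be chosen independently of $\cF$? The induced problem for
$\mu>0$ also remains open. There large cliques cannot be removed by branching, and
it is asked in~\cite{LPSXZ} whether time $2^{O(k^c)}n^{f(\cF)}$ is achievable.

\end{document}
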